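\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Bo}{\mathfrak{B}_o}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Zd}{Z^{\mathrm{dis}}}
\newcommand{\Sc}{\overline{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\AP}{\leq_{\mathrm{AP}}}

\title{Ferromagnetic Potts Model: A Short Proof of Refined \#BIS-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

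\begin{abstract}
Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang proved that the partition function of the ferromagnetic Potts model is \#BIS-hard to approximate on bipartite graphs of maximum degree $\Delta$, at every temperature below the ordered/disordered transition of the $\Delta$-regular tree. Their proof rests on the phase diagram of the model, a second moment analysis, small subgraph conditioning, and non-reconstruction on trees. We give a short proof of the full theorem which uses none of these. All we ask of the gadget is that its terminals have constant correlation on average, and this follows from an elementary inequality and a union bound. The reduction then creates the remaining structure itself. It uses long paths to simulate a Curie--Weiss interaction of random strength, which makes the gadget behave like a single Potts spin, and it measures the one unknown parameter with the oracle. As in the original proof, the starting point is the theorem of Goldberg and Jerrum for graphs of unbounded degree.
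\end{abstract}

\section{Background}

\subsection{The Potts Model}

Let $G=(V,E)$ be a graph and let $q\geq 2$ be an integer. In the $q$-state Potts model with activity $B$, a configuration $\sigma:V\to[q]$ receives a factor $B$ for each monochromatic edge. The partition function is
\[
Z_G=Z_G(B)=\sum_{\sigma:V\to[q]}\ \prod_{xy\in E}B^{\mathbf 1\{\sigma(x)=\sigma(y)\}},
\]
and the Gibbs distribution $\mu_G$ selects $\sigma$ with probability proportional to its term in this sum. We consider only the ferromagnetic case $B>1$.

\subsection{Known Hardness Results and the Phase Transition}

For $q=2$ the partition function has an FPRAS on all graphs \cite{JS}. For $q\geq3$, Goldberg and Jerrum \cite{GJ} showed that it is at least as hard to approximate as \#BIS, the number of independent sets in a bipartite graph. Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang \cite{GSVY} extended this to bipartite graphs of maximum degree $\Delta$ for all activities above
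\begin{equation}\label{eq:Bo}
\Bo:=\frac{q-2}{(q-1)^{1-2/\Delta}-1}.
\end{equation}
This is the point where the ordered phases overtake the disordered one on random $\Delta$-regular graphs. Their theorem remains the reference hardness result for bounded degree (see, e.g., \cite{Narang,GS}), and we know of no other proof of it.

The proof in \cite{GSVY} follows the scheme of \cite{DFJ,Sly}, in which every vertex of the input is replaced by a random bipartite gadget. It shows that, given the phase of a gadget, the spins of its terminals are independent with explicit marginals, up to an inverse polynomial error. To this end it classifies the fixpoints of the tree recursions, bounds a second moment by matrix norms, applies small subgraph conditioning, and attaches trees on which a strong form of non-reconstruction holds. For NP-hardness in 2-spin systems, Sly and Sun \cite{SlySun} were able to dispense with the second moment. There a small constant error per gadget is harmless, whereas an approximation-preserving reduction needs inverse polynomial error.

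\subsection{Outline}

Section~\ref{sec:results} states the theorem and explains the ideas of the new proof. Section~\ref{sec:prelim} recalls the random-cluster representation. Section~\ref{sec:reduction} states four lemmas and deduces the theorem from them. The lemmas are proved in Sections~\ref{sec:gadget} and~\ref{sec:remaining}.

\section{Results for the Potts Model}\label{sec:results}

\subsection{\#BIS-hardness on Bounded-Degree Bipartite Graphs}

The computational problem is the following.

\medskip
\noindent\textbf{Name.} \textsc{\#BipFerroPotts}$(q,B,\Delta)$.

\noindent\textbf{Instance.} A bipartite graph $G$ whose degrees are at most $\Delta$.

\noindent\textbf{Output.} $Z_G(B)$.
\medskip

We write $\AP$ for approximation-preserving reducibility \cite{DGGJ}. Thus $\Pi_1\AP\Pi_2$ means that a randomized approximation scheme for $\Pi_1$ can be built, with polynomial overhead, from an oracle that is such a scheme for $\Pi_2$.

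\begin{theorem}[\cite{GSVY}]\label{thm:main}
Let $q\geq3$ and $\Delta\geq3$ be integers and let $B>\Bo$. Then
\[
\textsc{\#BIS}\AP\textsc{\#BipFerroPotts}(q,B,\Delta).
\]
\end{theorem}

Like \cite{GSVY}, we reduce from the Potts model on general graphs. Apart from textbook facts, the following is the only result we quote.

\begin{theorem}[{\cite[Theorem 1]{GJ}}, with $\gamma=1$]\label{thm:GJ}
For every integer $q\geq3$, \textsc{\#BIS} is AP-reducible to computing $Z_H(2)$ on arbitrary graphs $H$.
\end{theorem}

\subsection{The Approach and Related Work}

We never determine the phases of the gadget, and we never show that its terminals are independent. The proof has three ingredients.

\begin{enumerate}
\item \emph{Long-range order.} When $B>\Bo$, the partition function of every $\Delta$-regular graph exceeds its ``disordered'' value by an exponential factor. In a random graph, small clusters contain too few cycles to produce this factor, so there is a cluster of linear size. This is the only place where $\Bo$ appears.

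The exponential gap is known. It follows from the work of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} (see also \cite{Ruozzi}). We start from their rank 2 lower bound and replace its analysis by a complementation trick and the AM--GM inequality. Finding a linear-size structure in a graph that is globally dense but locally sparse is a familiar argument; see \cite{Kriv}.

\item \emph{Mean-field interactions.} Many long paths between random terminals couple two gadgets through their average spins only. Paths are a standard way of implementing weak edges, used for instance in \cite{GJ}. For dense Ising models, Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} also give up conditional independence and couple gadgets through their magnetizations. Their gadgets are cliques, which can be analyzed explicitly.

\item \emph{Concentration by perturbation.} We couple each gadget to itself with a random strength. By convexity of the free energy, the length of its average spin then concentrates. This device comes from the theory of spin glasses; see \cite{GG}. We show that the same variance bound also forces the average spin to point towards one of the $q$ colors. Its length is measured with the oracle.
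\end{enumerate}

The new contribution is the combination of the last two ingredients, which turns any gadget with long-range order into an inverse polynomially accurate Potts spin. We do not reprove the other results of \cite{GSVY}, such as the phase diagram.

\section{Preliminaries}\label{sec:prelim}

From now on $q,\Delta\geq3$ and $B>\Bo$ are fixed, and $w:=B-1>0$. Implicit constants depend only on $q,\Delta,B$. We write $a=\e^{\pm\eps}b$ for $|\ln(a/b)|\leq\eps$.

We represent the colors by the vertices of a regular simplex, that is, by unit vectors $\s_1,\dots,\s_q$ with sum zero and
\begin{equation}\label{eq:simplex}
\ip{\s_i}{\s_j}=\frac{q\,\mathbf 1\{i=j\}-1}{q-1}.
\end{equation}

Consider a multigraph on $n$ vertices in which each edge $e$ has its own activity $1+w_e\geq1$. The \emph{clusters} of an edge set $A\subseteq E$ are the components of $(V,A)$, and $k(A)$ is their number. The random-cluster representation \cite[Section 1.4]{Grimmett} says that
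\[
Z=\sum_{A\subseteq E}\wt(A),\qquad\text{where }\ \wt(A):=q^{k(A)}\prod_{e\in A}w_e.
\]
Moreover, a Gibbs sample $\sigma$ is obtained by drawing $A$ with probability $\wt(A)/Z$ and giving each cluster an independent uniform color. In particular $\E\ip{\s_{\sigma(x)}}{\s_{\sigma(y)}}=\Pr(x\leftrightarrow y)$, the probability that $x$ and $y$ lie in the same cluster.

Deleting an edge creates at most one new cluster, which gives the following.

\begin{observation}\label{obs:energy}
If $P\subseteq A$ and $w_e=W>0$ for all $e\in P$, then
\[
\sum_{P'\subseteq P}\wt(A\setminus P')\leq(1+q/W)^{|P|}\,\wt(A).
\]
\end{observation}

The \emph{excess} of a cluster $C$ is $\ex(C):=(\text{number of edges of $A$ in $C$})-|C|+1\geq0$. We put $\ex(A):=\sum_C\ex(C)=|A|-n+k(A)$. If $w_e=w$ for all $e$, then
\begin{equation}\label{eq:dis}
Z=q^n\sum_{A\subseteq E}(w/q)^{|A|}q^{\ex(A)}\ \geq\ q^n\sum_{A\subseteq E}(w/q)^{|A|}=q^n(1+w/q)^{|E|}=:\Zd.
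\end{equation}
These facts hold for any number of colors.

Finally, two conventions. By taking medians, we assume that the oracle fails with probability as small as we need. Real numbers are needed only to inverse polynomial accuracy, and we ignore rounding. (No assumption on the computability of $B$ is required, since a single edge has partition function $q(q+B-1)$, which the oracle approximates.)

\section{\#BIS-hardness for Potts}\label{sec:reduction}

A \emph{gadget} is a simple bipartite graph $G$ of maximum degree at most $\Delta$, together with a set $T$ of $t$ \emph{terminals}. The terminals have degree at most $\Delta-1$ and all lie on the same side of $G$. The \emph{magnetization} of a configuration $\sigma$ is
\[
\m=\m(\sigma):=\frac1t\sum_{x\in T}\s_{\sigma(x)},
\]
so $\|\m\|\leq1$. Our aim is to make $\m$ behave like $\theta\s_I$, where $I$ is a uniformly random color and $\theta$ is a known number bounded away from zero. The gadget itself only has to satisfy the following weak property.

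\begin{lemma}\label{lem:gadget}
There are a constant $c\in(0,1)$ and a randomized algorithm that, given $t$, outputs in time polynomial in $t$ a gadget with $t$ terminals. With probability $1-o(1)$ as $t\to\infty$, this gadget satisfies $\E_{\mu_G}\|\m\|^2\geq c$.
\end{lemma}

The next three lemmas hold for every gadget. Let $\Gamma$ be a graph on $N$ vertices, with loops and parallel edges allowed, whose edges carry couplings $J_e\geq0$. Let $\m_1,\dots,\m_N$ be the magnetizations of $N$ independent samples from $\mu_G$, and define
\[
\Lambda(\Gamma):=\E\exp\Big(\sum_{e=uv\in E(\Gamma)}J_e\ip{\m_u}{\m_v}\Big),\qquad M(\Gamma):=N+\sum_{e\in E(\Gamma)}(1+J_e).
\]

\begin{lemma}\label{lem:simulate}
Let $0<\xi\leq1/2$ and suppose that $t\geq(M(\Gamma)/\xi)^7$. With an oracle for \textsc{\#BipFerroPotts}$(q,B,\Delta)$ one can estimate $\Lambda(\Gamma)$ within a factor $\e^{\pm O(\xi)}$, with probability $1-O(\xi)$, in time polynomial in the size of $G$.
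\end{lemma}

A loop with coupling $\beta$ adds a Curie--Weiss interaction on the terminals. Accordingly, for $\beta\geq0$ let
\[
\phi(\beta):=\ln\E_{\mu_G}\e^{\beta\|\m\|^2},\qquad \mu_\beta(\sigma):=\mu_G(\sigma)\,\e^{\beta\|\m(\sigma)\|^2-\phi(\beta)},
\]
and write $\E_\beta$ for expectation under $\mu_\beta$. For most $\beta$ the length of $\m$ is concentrated, and this in turn determines the distribution of $\m$.

\begin{lemma}\label{lem:tilt}
Let $1/\xi$ be a positive integer, let $\beta$ be uniform in $\{0,1,\dots,\xi^{-2}-1\}$, and put $\psi:=\phi(\beta+1)-\phi(\beta)$. Then $\E_{\mu_G}\|\m\|^2\leq\psi\leq1$, and with probability at least $1-\xi$ over the choice of $\beta$,
\[
\E_\beta\big[(\|\m\|^2-\psi)^2\big]\leq4\xi.
\]
\end{lemma}

\begin{lemma}\label{lem:round}
Let $\beta,\theta\geq0$. A sample from $\mu_\beta$ can be coupled with a uniformly random color $I$ so that
\[
\E\|\m-\theta\s_I\|^2\leq3\sqrt{q\,\E_\beta\big[(\|\m\|^2-\theta^2)^2\big]}.
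\]
\end{lemma}

With these lemmas we can give the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:GJ}, it suffices to estimate $Z_H(2)$ within a factor $\e^{\pm O(\eps)}$, given a graph $H$ and $\eps>0$. We may assume that $H$ has no loops or isolated vertices, and that $\eps$ is below any fixed constant.

\medskip\noindent\emph{Step 1: trading degree for weight.}
Let $N:=2|E(H)|$ and $W:=\lceil qN/\eps\rceil$. Replace each vertex of $H$ of degree $d$ by a path on $d$ vertices, each of which inherits one of the $d$ incident edges. The resulting graph $H'$ has $N$ vertices and maximum degree at most $3$. Let $P$ be the set of path edges. Set $w_e=W$ for $e\in P$ and $w_e=1$ otherwise. Contracting $P$ gives back $H$, so the sets $A\supseteq P$ have total weight $W^{|P|}Z_H(2)$. Since $|P|\leq N$, Observation~\ref{obs:energy} gives $Z_{H'}=\e^{\pm\eps}\,W^{|P|}Z_H(2)$.

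Put $b_e:=\frac{q-1}{q}\ln(1+w_e)$. By \eqref{eq:simplex},
\[
Z_{H'}=q^N\prod_e(1+w_e)^{1/q}\cdot\Lambda^*,\qquad\text{where }\ \Lambda^*:=\E\exp\Big(\sum_{e=uv\in E(H')}b_e\ip{\s_{I_u}}{\s_{I_v}}\Big)
\]
and the $I_v$ are independent uniform colors. It remains to estimate $\Lambda^*$.

\medskip\noindent\emph{Step 2: preparing the gadget.}
With $c$ as in Lemma~\ref{lem:gadget}, let
\[
D:=\frac{3\ln(1+W)}{c},\qquad \frac1\xi:=\Big\lceil\big(N\e^{2D}/\eps\big)^4\Big\rceil,\qquad t:=\xi^{-28}.
\]
As $\e^D=(1+W)^{3/c}$, all three are polynomially bounded in $N/\eps$. Generate a gadget with $t$ terminals by Lemma~\ref{lem:gadget}, and choose $\beta$ as in Lemma~\ref{lem:tilt}. By our choice of $t$, Lemma~\ref{lem:simulate} applies whenever $M(\Gamma)\leq\xi^{-3}$. Apply it twice, to a single vertex with a loop, to estimate $\phi(\beta)$ and $\phi(\beta+1)$ with additive error $O(\xi)$. Let $\theta^2$ be the point of $[c,1]$ nearest to the difference of the two estimates, with $\theta>0$.

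We assume from now on that none of the random steps fails. The total failure probability, including that of Step~3, is $o(1)+O(\xi)<1/4$. Then $\psi\in[c,1]$ and $|\theta^2-\psi|=O(\xi)$, so Lemma~\ref{lem:tilt} gives $\E_\beta[(\|\m\|^2-\theta^2)^2]=O(\xi)$. By Lemma~\ref{lem:round} and Cauchy--Schwarz, $\E\|\m-\theta\s_I\|=O(\xi^{1/4})$. Hence, for every vector $\h$ with $\|\h\|\leq D$,
\[
\big|\E_\beta\,\e^{\ip{\h}{\m}}-\E\,\e^{\ip{\h}{\theta\s_I}}\big|\leq D\e^D\,\E\|\m-\theta\s_I\|=O(\eps/N).
\]
Since $\E\,\e^{\ip{\h}{\theta\s_I}}\geq1$ by Jensen's inequality, we conclude that
\begin{equation}\label{eq:replace}
\E_\beta\,\e^{\ip{\h}{\m}}=\e^{\pm O(\eps/N)}\,\E\,\e^{\ip{\h}{\theta\s_I}}\qquad\text{whenever }\|\h\|\leq D.
\end{equation}

\medskip\noindent\emph{Step 3: connecting the gadgets.}
Let $\Gamma$ be the graph $H'$ with couplings $J_e:=b_e/\theta^2\leq D/3$, plus a loop with coupling $\beta$ at every vertex. Since $N,D\leq\xi^{-1/4}$, we have $M(\Gamma)=O(\xi^{-9/4})\leq\xi^{-3}$, so we can estimate $\Lambda(\Gamma)$ by Lemma~\ref{lem:simulate}. The loops change the law of each gadget from $\mu_G$ to $\mu_\beta$, that is,
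\[
\Lambda(\Gamma)\,\e^{-N\phi(\beta)}=\E\exp\Big(\sum_{e=uv\in E(H')}J_e\ip{\m_u}{\m_v}\Big),
\]
where the $\m_v$ are now independent magnetizations under $\mu_\beta$.

On the right, replace $\m_v$ by $\theta\s_{I_v}$ for one vertex $v$ at a time. Given the vectors at all other vertices, the exponent is a constant plus $\ip{\h}{\m_v}$. Here $\|\h\|\leq D$, because $v$ has degree at most $3$ in $H'$. By \eqref{eq:replace}, each replacement changes the expectation by a factor $\e^{\pm O(\eps/N)}$. After $N$ replacements we arrive at $\Lambda^*$, so
\[
\Lambda^*=\e^{\pm O(\eps)}\,\Lambda(\Gamma)\,\e^{-N\phi(\beta)}.
\]
Our estimates determine the right-hand side within a factor $\e^{\pm O(N\xi)}$, and $N\xi\leq\eps$. This completes the proof.
\end{proof}

\section{Proving the Property of the Gadget}\label{sec:gadget}

In this section we prove Lemma~\ref{lem:gadget}. For a set $S$ of vertices of a multigraph $F$, let $e(S)$ be the number of edges of $F$ inside $S$, and let $\Sc$ be the complement of $S$.

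\subsection{A Lower Bound for Regular Graphs}

Define
\[
b:=1+\frac{w}{q-1},\qquad\lambda:=\frac{(B/b)^{\Delta/2}}{q-1}.
\]
The inequality $\lambda>1$ rearranges to $B(q-1)^{1-2/\Delta}>B+q-2$. By \eqref{eq:Bo}, this is exactly our assumption $B>\Bo$.

\begin{lemma}\label{lem:lower}
Every loopless $\Delta$-regular multigraph $F$ on $n$ vertices satisfies $Z_F\geq\lambda^{(1-2/q)n}\,\Zd_F$.
\end{lemma}

\begin{proof}
Sum first over the set $S$ of vertices with color $1$, and apply \eqref{eq:dis} with $q-1$ colors to the graph induced on $\Sc$. This gives the rank 2 bound of \cite{BBC}:
\[
Z_F\geq\sum_{S}f(S),\qquad\text{where }\ f(S):=B^{e(S)}\,b^{e(\Sc)}\,(q-1)^{|\Sc|}.
\]
By regularity, $e(\Sc)-e(S)=\frac\Delta2(|\Sc|-|S|)$, and so $f(\Sc)=\lambda^{|\Sc|-|S|}f(S)$. Since $\sum_Sf(S)=\sum_Sf(\Sc)$, we obtain
\[
Z_F\geq\sum_S\lambda^{|\Sc|-|S|}f(S)=\sum_{A\subseteq E(F)}w^{|A|}\prod_{C}\Big(\lambda^{-|C|}+(q-1)^{1-\ex(C)}\lambda^{|C|}\Big),
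\]
where $C$ ranges over the clusters of $A$. For the equality, expand $(1+w)^{e(S)}(1+\frac{w}{q-1})^{e(\Sc)}$ as a sum over the sets $A$ with no edge between $S$ and $\Sc$. For fixed $A$, each cluster then lies either in $S$ or in $\Sc$, and these choices give the two terms.

The factor of $C$ is at least $q^{1-\ex(C)}\lambda^{(1-2/q)|C|}$. If $\ex(C)=0$, this is the AM--GM inequality for one copy of $\lambda^{-|C|}$ and $q-1$ copies of $\lambda^{|C|}$. If $\ex(C)\geq1$, the second term alone is large enough, as $\lambda>1$. The product over all clusters is therefore at least $q^{n-|A|}\lambda^{(1-2/q)n}$. Summing over $A$ proves the lemma.
\end{proof}

\subsection{Construction of the Gadget}

Fix $\eta\in(0,1/2)$ with $q^{4\eta}\leq\lambda^{1-2/q}$, and an even integer $r\geq2$ with $B^{2/r}\leq q^\eta$. Let $n:=rt$.

Let $F$ be the union of the cycle on $\{0,1,\dots,n-1\}$ and $\Delta-2$ independent uniformly random perfect matchings between the even and the odd vertices. This is a $\Delta$-regular bipartite multigraph. Let $T$ be the set of multiples of $r$. To obtain $G$, delete the cycle edge from $x-1\pmod n$ to $x$ for every $x\in T$, and then keep only one edge from each class of parallel edges. Then $(G,T)$ is a gadget. Each vertex $x$ is joined in $G$ to the terminal $\pi(x):=r\lfloor x/r\rfloor$ by a path with fewer than $r$ edges.

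We need one standard property of $F$. Call a nonempty set $S$ \emph{dense} if $e(S)-|S|+1>\eta|S|$, or equivalently, if $e(S)\geq|S|+\lfloor\eta|S|\rfloor$.

\begin{lemma}\label{lem:sparse}
There is a constant $\gamma\in(0,1/2)$ such that the union $U$ of all dense sets of size at most $\gamma n$ satisfies $\E|U|\leq1/\gamma$.
\end{lemma}

\begin{proof}
Let $1\leq s\leq\gamma n$. At most $\binom na2^s$ sets of size $s$ consist of $a$ maximal arcs of the cycle, since such a set is determined by the first vertices and the lengths of its arcs. Such a set $S$ contains $s-a$ cycle edges. So if it is dense, it contains at least $j:=a+\lfloor\eta s\rfloor$ matching edges.

Specify a matching edge by its even end and its matching. There are at most $2^{\Delta s}$ ways to specify $j$ matching edges with even ends in $S$. Their odd ends all fall in $S$ with probability at most $(2s/n)^j$. Hence the expected number of dense sets of size $s$ is at most
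\[
2^{(\Delta+1)s}\Big(\frac{2s}n\Big)^{\lfloor\eta s\rfloor}\sum_a\binom na\Big(\frac{2s}n\Big)^a\leq\big(2^{\Delta+1}\e^2\big)^s(2\gamma)^{\eta s-1}.
\]
For a small enough constant $\gamma$ this is at most $2^{-s}/(2\gamma)$. Then $\E|U|\leq\sum_{s\geq1}s2^{-s}/(2\gamma)=1/\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
By Markov's inequality, $|U|\leq\sqrt n$ with probability $1-o(1)$. Fix such an $F$, and let $t$ be large. The ends of two parallel edges form a dense set, so $G$ is obtained from $F$ by deleting at most $t+\Delta|U|\leq2n/r$ edges. By Lemma~\ref{lem:lower} and the choice of $\eta$ and $r$,
\[
Z_G\geq B^{-2n/r}Z_F\geq q^{3\eta n}\,\Zd_F\geq q^{3\eta n}\,\Zd_G.
\]

Consider a set $A\subseteq E(G)$ whose clusters all have at most $\gamma n$ vertices. A cluster $C$ that is not dense has $\ex(C)\leq\eta|C|$. A dense one lies in $U$ and has $\ex(C)\leq\Delta|C|$. Thus $\ex(A)\leq\eta n+\Delta|U|\leq2\eta n$. By the expansion in \eqref{eq:dis}, all such sets $A$ together have weight at most $q^{2\eta n}\Zd_G\leq q^{-\eta n}Z_G$. So with probability at least $1/2$ some cluster has more than $\gamma n$ vertices, and consequently
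\[
\frac1{n^2}\sum_{x,y}\Pr(x\leftrightarrow y)\geq\frac{\gamma^2}2.
\]

It remains to pass to the terminals. Given $x$ and $y$, let $P$ be the union of the two paths from $x$ to $\pi(x)$ and from $y$ to $\pi(y)$, so $|P|\leq2r$. If $x\leftrightarrow y$ in $A$, then $\pi(x)\leftrightarrow\pi(y)$ in $A\cup P$. Observation~\ref{obs:energy} therefore gives $\Pr(x\leftrightarrow y)\leq(1+q/w)^{2r}\Pr(\pi(x)\leftrightarrow\pi(y))$. Every terminal has exactly $r$ preimages under $\pi$, so
\[
\E_{\mu_G}\|\m\|^2=\frac1{n^2}\sum_{x,y}\Pr\big(\pi(x)\leftrightarrow\pi(y)\big)\geq\frac{\gamma^2}{2(1+q/w)^{2r}}=:c.\qedhere
\]
\end{proof}

\section{Remaining Proofs}\label{sec:remaining}

\subsection{Simulating Mean-Field Interactions}

\begin{proof}[Proof of Lemma~\ref{lem:simulate}]
The matrix with $B$ on the diagonal and $1$ elsewhere has eigenvalue $q+w$ on the all-ones vector and eigenvalue $w$ on its orthogonal complement. Taking its $\ell$-th power, we see that a path of length $\ell$ whose ends have colors $i,j$ has total weight
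\begin{equation}\label{eq:path}
\frac{(q+w)^\ell}{q}\big(1+\delta\ip{\s_i}{\s_j}\big),\qquad\text{where }\ \delta:=(q-1)\Big(\frac w{q+w}\Big)^\ell.
\end{equation}
Write $M=M(\Gamma)$, and choose an even $\ell\geq2$ such that $\delta=\Theta(\xi^3/M)$ and $\delta\leq1/2$. Let $K_e:=\lfloor J_e/\delta\rfloor$ and $K:=\sum_eK_e\leq M/\delta$.

Take a copy $G_v$ of the gadget for each vertex $v$ of $\Gamma$. For each edge $e=uv$ of $\Gamma$, add $K_e$ new paths of length $\ell$, each joining a uniformly random terminal of $G_u$ to a uniformly random terminal of $G_v$. All $2K$ ends are chosen independently. Call the result $G^*$. The ends are distinct except with probability at most $2K^2/t=O(\xi)$, and we abort if they are not. When they are distinct, $G^*$ is simple and has maximum degree at most $\Delta$. It is also bipartite, since $\ell$ is even and all terminals lie on one side.

Let $G^\circ$ be the disjoint union of $N$ gadgets and $K$ paths of length $\ell$. Each of these paths has partition function $q(q+w)^\ell$. So by \eqref{eq:path},
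\[
Y:=q^{2K}\,\frac{Z_{G^*}}{Z_{G^\circ}}=\sum_\sigma\mu(\sigma)X_\sigma,\qquad\text{where }\ X_\sigma:=\prod_{\text{paths }x\cdots y}\big(1+\delta\ip{\s_{\sigma(x)}}{\s_{\sigma(y)}}\big).
\]
Here $\sigma$ ranges over the configurations of the $N$ gadgets, and $\mu$ is the product of their Gibbs distributions. Two oracle calls estimate $Y$ within a factor $\e^{\pm\xi}$. It remains to compare $Y$ with $\Lambda(\Gamma)$, which we do without conditioning on the ends being distinct.

Fix $\sigma$, and take expectations over the random ends. The $K$ factors of $X_\sigma$ are independent, and a factor belonging to $e=uv$ has mean $1+\delta\ip{\m_u}{\m_v}$. For $|a|\leq1$ we have $|K_e\ln(1+\delta a)-J_ea|\leq\delta+K_e\delta^2\leq\delta(1+J_e)$. Hence
\[
\E X_\sigma=\e^{\pm\delta M}\exp\Big(\sum_{e=uv}J_e\ip{\m_u}{\m_v}\Big),\qquad\text{and so}\qquad\E Y=\e^{\pm\delta M}\Lambda(\Gamma).
\]
Each factor has mean at least $1/2$ and variance at most $\delta^2$. Therefore
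\[
\frac{\E X_\sigma^2}{(\E X_\sigma)^2}\leq(1+4\delta^2)^K\leq\e^{4\delta M}=1+O(\xi^3).
\]
Thus the standard deviation of every $X_\sigma$ is $O(\xi^{3/2})$ times its mean. By the triangle inequality in $L^2$, the same holds for $Y$. Chebyshev's inequality now gives $|Y/\E Y-1|\leq\xi$ with probability $1-O(\xi)$, as required.
\end{proof}

\subsection{Concentration of the Magnetization}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
We have $\phi'(z)=\E_z\|\m\|^2\in[0,1]$ and $\phi''(z)=\Var_z(\|\m\|^2)\geq0$. Hence
\[
\E_{\mu_G}\|\m\|^2=\phi'(0)\leq\phi'(\beta)\leq\psi\leq\phi'(\beta+1)\leq1.
\]
The increments $d_\beta:=\phi'(\beta+1)-\phi'(\beta)$, for $\beta=0,1,\dots$, are non-negative and have sum at most $1$. At most $1/\xi$ of them exceed $\xi$, so $d_\beta\leq\xi$ with probability at least $1-\xi$.

For $z\in[\beta,\beta+1]$ we have $\mu_z\geq\mu_\beta/\e$ pointwise, and so $\phi''(z)\geq\phi''(\beta)/\e$. Integrating over $z$ gives $\phi''(\beta)\leq\e\,d_\beta$. When $d_\beta\leq\xi$, it follows that
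\[
\E_\beta\big[(\|\m\|^2-\psi)^2\big]=\phi''(\beta)+(\phi'(\beta)-\psi)^2\leq\e\,d_\beta+d_\beta^2\leq4\xi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By \eqref{eq:simplex}, $\mu_\beta$ is itself a ferromagnetic Potts distribution. Its graph is $G$ together with a clique on $T$ whose edges have activity $\exp\big(\frac{2q\beta}{(q-1)t^2}\big)$. Draw $A$ from its random-cluster representation. Let $x_1\geq x_2\geq\cdots$ be the fractions of $T$ in the clusters of $A$, and let $I_1,I_2,\dots$ be the colors of these clusters. Given $A$, the colors are independent and uniform. We take $I:=I_1$.

Put $Q:=\sum_ix_i^2$ and $R:=\sum_{i\geq2}x_i^2$. Then
\[
\m=\sum_ix_i\s_{I_i},\qquad\|\m\|^2=Q+2\sum_{i<j}x_ix_j\ip{\s_{I_i}}{\s_{I_j}}.
\]
Given $A$, the inner products in the last sum are pairwise independent, with mean $0$ and variance $1/(q-1)$. Hence
\[
\rho^2:=\E_\beta\big[(\|\m\|^2-\theta^2)^2\big]=\E\big[(Q-\theta^2)^2\big]+\frac4{q-1}\,\E\sum_{i<j}x_i^2x_j^2.
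\]
Since $x_j^4\leq x_1^2x_j^2$, we have $R^2\leq2\sum_{i<j}x_i^2x_j^2$. The last display therefore gives both $\E|Q-\theta^2|\leq\rho$ and $\E R\leq\sqrt q\,\rho$. Finally,
\[
\E\big[\|\m-\theta\s_I\|^2\,\big|\,A\big]=(x_1-\theta)^2+R\leq|x_1^2-\theta^2|+R\leq|Q-\theta^2|+2R.
\]
Taking expectations yields $\E\|\m-\theta\s_I\|^2\leq(1+2\sqrt q)\rho\leq3\sqrt q\,\rho$.
\end{proof}

\end{document}
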